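\documentclass[11pt]{article}
\usepackage{amscd, amsmath, amssymb}

\title{The resolution property and the equations of an atlas}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\A{\text{\bf A}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\coker}{coker}
\def\arrow{\rightarrow}
\def\surj{\twoheadrightarrow}
\def\qed{\ QED \vspace{0.15in}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}
\maketitle

{\bf Abstract. }We give a short proof of Totaro's theorem that a
noetherian algebraic stack with affine stabilizers at its closed points
has the resolution property exactly when it is the quotient of a
quasi-affine scheme by $GL(n)$. We embed a smooth atlas in a vector
bundle and apply the Jacobian criterion to its equations. The proof needs
no normality hypothesis, no finite covering by a scheme, and no inverse
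limit of stacks. (Mathematics Subject Classification: 14A20, 14L30.)

\section{Introduction}

A vector bundle of rank $n$ on an algebraic stack $X$ presents $X$ as a
quotient stack $W/GL(n)$, where $W$ is the bundle of frames. The more
vector bundles there are on $X$, the simpler one can hope to make $W$.
Totaro turned this principle into an exact statement
(\cite{Totaro}, Theorem 1.1). He assumed that $X$ is normal, a hypothesis
later removed by Gross \cite{Gross}. The purpose of this paper is to give
a simpler proof of their result, in the following form.

\begin{theorem}
\label{main}
Let $X$ be a noetherian algebraic stack over $\Z$, and assume that each
closed point of $X$ has affine stabilizer group. Then conditions (1) and
(2) below are equivalent.

(1) Each coherent sheaf on $X$ admits a surjection from a vector bundle.
(This is called the resolution property.)

(2) $X\cong W/GL(n)$ for some $n$ and some quasi-affine scheme $W$ on
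which $GL(n)$ acts.

When $X$ has finite type over a field $k$, there is a third equivalent
condition:

(3) $X\cong T/G$ for some affine $k$-group scheme $G$ of finite type and
some affine $k$-scheme $T$ on which $G$ acts.
\end{theorem}

The difficulty lies in showing that (1) implies (2), where one has to
recognize that a certain stack is a scheme. Our method is to embed an
affine atlas of $X$ in a vector bundle over $X$, and to resolve its
equations, the relations among them, and the equations of its boundary.
This involves four vector bundles. Let $Y\arrow X$ be the bundle of frames
of all four. Over $Y$, the atlas is described by polynomials with
coefficients in the ring $O(Y)$, and so it is pulled back from a scheme
$V$ over $S=\Spec O(Y)$. The Jacobian criterion shows that $V$ is smooth
over $S$ at the points that matter. Thus $Y\arrow S$ becomes affine after
a smooth base change, and descent shows that $Y$ is affine over an open
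subset of $S$. That is the content of section \ref{frames}. It is preceded
by a short argument, in section \ref{atlas}, which produces an atlas that
can be embedded.

{\bf Remarks. }(1) Like Totaro, we follow the conventions of Laumon and
Moret-Bailly \cite{LMB}, so that the diagonal of an algebraic stack is
separated and quasi-compact. Gross also treats non-noetherian stacks and
non-separated diagonals, which we do not consider.

(2) If $X$ is known to have quasi-affine diagonal (for example, if $X$ is
an algebraic space), then section \ref{atlas} can be skipped, and the
proof uses no vector bundles beyond the four just mentioned.

\tableofcontents

\section{History of the theorem, and the results we use}
\label{history}

Thomason proved the resolution property for a large class of quotient
stacks, including those in (2) and (3) \cite{Thomason}. In the other
direction, Edidin, Hassett, Kresch, and Vistoli showed that a stack with
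quasi-finite stabilizers and the resolution property is the quotient of an
algebraic space by $GL(n)$ \cite{EHKV}.

Totaro's proof that (1) implies (2) first finds a frame bundle which is an
algebraic space, by noetherian induction. It then uses Artin's theorem
that a normal noetherian algebraic space is the quotient of a scheme by a
finite group, makes that scheme quasi-affine by a second frame bundle, and
passes back to the quotient (\cite{Totaro}, sections 4 and 5).

Gross proves that a stack with affine stabilizers on which every
quasi-coherent sheaf is globally generated is quasi-affine \cite{Gross}.
For this he reduces to algebraic spaces, takes a finite covering by a
scheme, and proves a descent theorem, along finite surjections, for the
property that finite sets of points have affine neighborhoods. The
criterion is applied to an infinite product of frame bundles, and Rydh's
approximation theory \cite{Rydhnoeth} leads back to a finite product. Khan
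gives an account of this proof (\cite{Khan}, section 6). For stacks with
quasi-affine diagonal, Tonini has another approach to Gross's criterion
\cite{Tonini}. Using his theory of sheafification of linear functors, he
shows that such a stack $Y$ maps to $\Spec O(Y)$ by a flat monomorphism;
quasi-compact flat monomorphisms are quasi-affine, a result going back to
Raynaud \cite{Raynaud}.

We keep Totaro's basic device, that a sheaf which is a quotient of a
vector bundle becomes globally generated on the frame bundle. When the
atlas is a Zariski covering of a scheme, Lemma \ref{criterion} amounts to
his argument with the ideals of the complements of the open sets. Like
Tonini, we study the map to $\Spec O(Y)$. Nath recently used an embedding
of an atlas in a projective bundle to obtain faithful vector bundles
(\cite{Nath}, Theorem 3.1). What appears to be new here is Lemma
\ref{criterion}, together with the proof of Lemma \ref{goodatlas}. These
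replace the reduction to algebraic spaces, the finite covering and the
descent along it, and the limit argument. The arguments of section
\ref{easy} are known ones, included to make the proof complete.

Besides the elementary properties of stacks and of quasi-affine morphisms,
we use four standard facts. Only the first has a noetherian hypothesis.

(A) A quasi-coherent sheaf on a noetherian stack is the filtered union of
its coherent subsheaves (\cite{LMB}, 15.4).

(B) {\it Zariski's main theorem. }A representable, separated, quasi-finite
morphism is quasi-affine (\cite{LMB}, Theorem A.2). Here quasi-finite
includes finite type. Also, the set of points at which a representable
morphism of finite type is quasi-finite is open (\cite{EGA}, IV.13.1.4,
applied on charts).

(C) {\it The Jacobian criterion. }Let $S$ be a scheme, let
$Z\subset \A^n_S$ be the closed subscheme defined by an ideal sheaf $I$ of
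finite type, and let $z$ be a point of $Z$ with values in a field $K$.
Then $Z\arrow S$ is smooth at $z$ if and only if the linear map
$z^*I\arrow K^n$ given by $f\mapsto (\partial f/\partial t_j(z))_j$ is
injective (\cite{EGA}, IV.17.12.1).

(D) {\it Descent. }A morphism of stacks which becomes affine after a
faithfully flat base change of finite presentation is affine, and likewise
for quasi-affine morphisms (\cite{SGA1}, VIII.2.1 and VIII.7.9).

An {\it atlas }of a stack is a smooth surjection from a scheme. We take
vector bundles to have constant rank. This does not affect the resolution
property, since one can add trivial summands on the connected components.
For a coherent sheaf $F$ on $X$, we write $\A(F)=\Spec_X\Sym F$. The closed
substack defined by an ideal sheaf $I$ is written $Z(I)$.

\section{Proof of Theorem \ref{main}, the implications from (2) and (3)}
\label{easy}

The resolution property will be used only through the following lemma.
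Part (b) is a version for stacks of \cite{EGA}, II.5.1.9; compare
\cite{Rydhsheaves}, Theorem 8.6.

\begin{lemma}
\label{basic}
Let $f:T\arrow X$ be a quasi-affine morphism of noetherian stacks, where
$X$ has the resolution property.

(a) Every coherent sheaf $M$ on $T$ is a quotient of $f^*E$ for some
vector bundle $E$ on $X$.

(b) If $f$ has finite type, then there is an immersion $T\arrow \A(E)$
over $X$ for some vector bundle $E$ on $X$.
\end{lemma}

{\bf Proof. }(a) Since $f$ is quasi-affine, $f^*f_*M\arrow M$ is
surjective. By (A), $f^*F\arrow M$ is already surjective for some coherent
subsheaf $F\subset f_*M$. Choose $E$ mapping onto $F$.

(b) Let $\Spec C\arrow X$ be an atlas, and let $T'$ be the pullback of
$T$, a quasi-affine scheme of finite type over $C$. Cover $T'$ by finitely
many affine open subsets $\{g_i\neq 0\}$ with $g_i\in O(T')$. The
$C$-algebra $O(T')[1/g_i]$ of functions on such a subset is generated by
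$1/g_i$ and finitely many elements $h_{ij}\in O(T')$. By (A), there is a
coherent subsheaf $F\subset f_*O_T$ whose pullback to $\Spec C$ contains
all the $g_i$ and $h_{ij}$. Then $T'\arrow \A(F)\times_X\Spec C$ is a
closed immersion into the union of the open subsets $\{g_i\neq 0\}$. So
$T\arrow \A(F)$ is an immersion. Finally, a surjection $E\surj F$ gives a
closed immersion $\A(F)\arrow\A(E)$. \qed

We first show that (2) and (3) each imply (1). In either case $X$ has a
quasi-affine morphism to a classifying stack $BG$, and so by Lemma
\ref{basic}(a) it is enough to treat $BG$. In case (3), every coherent
sheaf on $BG$ is a finite-dimensional representation over $k$, hence is a
vector bundle. In case (2), $G$ is $GL(n)$ over $\Z$, and we use an
argument of Serre's \cite{Serre}. The morphism $b:\Spec\Z\arrow BG$ is
affine and faithfully flat. Given a coherent sheaf $M$ on $BG$, a
surjection $\Z^m\surj b^*M$ therefore gives maps
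$$b_*\Z^m\surj b_*b^*M\hookleftarrow M.$$
By (A), the inverse image of $M$ in $b_*\Z^m$ has a coherent subsheaf $E$
which maps onto $M$. The group $b^*E$ is finitely generated and lies in
the torsion-free group $b^*b_*\Z^m=O(G)^m$. So it is free, and $E$ is a
vector bundle.

Next we show that (2) implies (3), following Totaro's equivariant form of
Jouanolou's trick (\cite{Totaro}, section 3; \cite{Jouanolou}). Let
$X=W/GL(n)$ have finite type over $k$. Lemma \ref{basic}(b), applied to
$X\arrow BGL(n)_k$, embeds $W$ equivariantly in a representation. Its
scheme-theoretic closure $\overline{W}$ is affine. By Lemma
\ref{basic}(a), the ideal of $\overline{W}-W$ is generated by the image of
a finite-dimensional representation. That is, there are a homomorphism
$\rho:GL(n)\arrow GL(r)$ over $k$, with $r\geq 1$, and an equivariant
morphism $s:\overline{W}\arrow \A^r_k$ such that $W=\{s\neq 0\}$. Let
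$H\subset GL(r)$ be the stabilizer of the first basis vector $e_1$. The
affine scheme
$$T=\{(w,h)\in \overline{W}\times_k GL(r): he_1=s(w)\}$$
is an $H$-torsor over $W$, being the pullback of
$GL(r)\arrow \A^r_k-0$. Let $GL(n)\times H$ act on $T$ by
$(g,\gamma)(w,h)=(gw,\rho(g)h\gamma^{-1})$. Then
$X\cong T/(GL(n)\times H)$, which proves (3).

\section{From affine stabilizers to a quasi-affine atlas}
\label{atlas}

It remains to prove that (1) implies (2). The hypothesis on stabilizers
enters only in the next lemma.

\begin{lemma}
\label{goodatlas}
Let $X$ be a noetherian stack with the resolution property and with affine
stabilizers at closed points. Then $X$ has an atlas $U\arrow X$ such that
the scheme $U$ is affine and the morphism $U\arrow X$ is quasi-affine.
\end{lemma}

{\bf Proof. }Start with any atlas $u:U\arrow X$ with $U$ affine. By our
conventions, $u$ is representable, separated, and of finite type. Let $x$
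be a closed point of $X$. The nonempty closed subset $u^{-1}(x)$ contains
a closed point $p=\Spec k$ of $U$. We will show that $u$ is quasi-affine
on a neighborhood of $p$.

First, the finite type morphism $p\arrow X$ is quasi-affine. This is a
known fact, usually derived from the theory of residual gerbes, and it
also follows from (B). Indeed, let $G$ be the stabilizer group at $p$, and
factor the morphism as
$$p\arrow BG\arrow X\times_{\Z}p\arrow X.$$
The first arrow is affine because $G$ is, and the third is clearly affine.
The second is fully faithful, that is, a monomorphism. It has finite type,
because its composite with the faithfully flat, finitely presented
morphism $p\arrow BG$ does. So it is quasi-affine by (B).

Lemma \ref{basic}(b) now gives an immersion $p\arrow \A(E)$ over $X$,
which corresponds to a linear map $u^*E\arrow k$. Since $U$ is affine,
$u^*E$ is a projective module, and so this map lifts to $u^*E\arrow O_U$.
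Thus the immersion extends to a morphism $i:U\arrow \A(E)$ over $X$. Let
$g_1,\ldots,g_m$ generate the ideal of $p$ in $O(U)$, and consider
$$j=(i,g_1,\ldots,g_m):U\arrow \A(E)\times_{\Z}\A^m.$$
Like $u$, this morphism is representable, separated, and of finite type.
Its fiber over the $k$-point $j|_p=(i|_p,0)$ is
$$\{g_1=\cdots=g_m=0\}\times_{\A(E)}p=p\times_{\A(E)}p=p.$$
By (B), $j$ is quasi-finite, and hence quasi-affine, on an affine open
neighborhood $U_x$ of $p$. The target of $j$ is affine over $X$, and so
$U_x\arrow X$ is quasi-affine.

The images of the schemes $U_x$ are open, and their union contains all
closed points of $X$. It is therefore all of $X$, since the space $|X|$ is
noetherian and sober (\cite{LMB}, 5.7.2). Finitely many of the $U_x$
suffice to cover $X$, and their disjoint union is the required atlas. \qed

\section{From the atlas to a quasi-affine frame bundle}
\label{frames}

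The main step is the following criterion. It says that a stack is
quasi-affine if it has an affine atlas whose equations, relations, and
boundary are all given by global functions.

\begin{lemma}
\label{criterion}
Let $Y$ be a noetherian stack, and let $I$ and $I'$ be ideal sheaves on
$\A^n_Y$ for which there are exact sequences
$$O^b\overset{r}{\arrow} O^a\overset{f}{\arrow} I\arrow 0,
\qquad O^c\overset{g}{\arrow} I'\arrow 0.$$
Suppose that the locally closed substack $U=Z(I)-Z(I')$ is an affine
scheme, and that $U\arrow Y$ is smooth and surjective. Then $Y$ is a
quasi-affine scheme.
\end{lemma}

{\bf Proof. }Let $R=O(Y)$ and $S=\Spec R$. Since $Y$ is quasi-compact, the
ring of functions on $\A^n_Y$ is $R[t_1,\ldots,t_n]$. So $f$, $g$, and $r$
are matrices over this polynomial ring, with $fr=0$. Let $J$ and $J'$ be
the ideals on $\A^n_S$ generated by the entries of $f$ and of $g$, and let
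$V$ be the scheme $Z(J)-Z(J')$. By construction, we have a pullback
diagram:
$$\begin{CD}
U @>>> V\\
@VVV @VVV\\
Y @>>> S
\end{CD}$$

We claim that $V\arrow S$ is smooth at every point in the image of $U$.
Let $z$ be a point of $U$ with values in an algebraically closed field
$K$, and let $v$ be its image in $V$. Write $df$ for the matrix of partial
derivatives of $f$. The given presentation of $I$ identifies $z^*I$ with
the cokernel of the matrix $r(z)=r(v)$. Since $U$ is smooth over $Y$, the
criterion (C), applied after pulling back to an atlas of $Y$, shows that
$$df(v):\coker r(v)\arrow K^n$$
is injective. Because $fr=0$, this map factors as
$$\coker r(v)\surj v^*J\arrow K^n.$$
Hence $v^*J\arrow K^n$ is injective, and the claim follows from (C).

We can therefore replace $V$ by a quasi-compact open subset which contains
the image of $U$ and is smooth over $S$. The diagram is still a pullback.
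The image $S_0$ of $V$ is a quasi-compact open subset of $S$, and $Y$ maps
into $S_0$ because $U\arrow Y$ is surjective. The base change of
$Y\arrow S_0$ by the smooth surjection $V\arrow S_0$ is $U\arrow V$. This
is an affine morphism, since $U$ is affine and $V$ is separated. By (D),
$Y$ is affine over the quasi-affine scheme $S_0$. So $Y$ is a quasi-affine
scheme. \qed

We can now prove that (1) implies (2). Let $U\arrow X$ be the atlas given
by Lemma \ref{goodatlas}. By Lemma \ref{basic}(b), $U$ is a locally closed
substack of $\A(E_0)$ for some vector bundle $E_0$ on $X$. Write
$U=Z(I)-Z(I')$, where $I$ defines the scheme-theoretic closure
$\overline{U}$ and $I'$ defines $\overline{U}-U$. Three applications of
Lemma \ref{basic}(a) to the projection $\pi:\A(E_0)\arrow X$ give vector
bundles $E_1,E_2,E_3$ on $X$ and exact sequences
$$\pi^*E_2\arrow \pi^*E_1\arrow I\arrow 0,\qquad
\pi^*E_3\arrow I'\arrow 0.$$

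Let $Y$ be the fiber product over $X$ of the frame bundles of
$E_0,\ldots,E_3$. All four bundles become trivial on $Y$. Since
$Y\arrow X$ is smooth and affine, $Y$ is noetherian, $I$ and $I'$ pull
back to ideal sheaves, and $U\times_XY$ is an affine scheme, smooth and
surjective over $Y$. So Lemma \ref{criterion} applies, and $Y$ is a
quasi-affine scheme.

Finally, we pass to a single general linear group, as at the end of
\cite{Totaro}, section 5. Let $n_i$ be the rank of $E_i$, let
$n=\sum n_i$, and let $W$ be the frame bundle of
$E_0\oplus\cdots\oplus E_3$, so that $X\cong W/GL(n)$. Let $D$ be the
scheme of direct sum decompositions of $O^n$ into summands of ranks
$n_0,\ldots,n_3$. It is affine, because such a decomposition is a
quadruple of orthogonal idempotent matrices of these ranks with sum 1. A
frame of $\oplus E_i$ determines a decomposition, which gives a morphism
$W\arrow D$. Over an open subset $D'\subset D$ on which the four universal
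summands are trivial, this morphism is the projection
$Y\times_{\Z}D'\arrow D'$. So $W\arrow D$ is quasi-affine, and $W$ is a
quasi-affine scheme. This completes the proof of Theorem \ref{main}. \qed

\end{document}
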